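\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Semicontinuous saturated compensation functions]
{Semicontinuous saturated compensation functions between subshifts and their optimal continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every factor map between subshifts has a bounded semicontinuous saturated compensation function. Yayama obtained a bounded Borel one, and Shin showed that a continuous one need not exist. When the domain is an irreducible sofic shift, we construct one whose mean oscillation is the least possible for all fully supported ergodic measures at once. It is continuous almost everywhere for every ergodic Gibbs measure of a continuous potential on the factor. For an irreducible shift of finite type with a singleton clump, it is continuous at every point in which the clump occurs. Whether the remaining discontinuities can be removed is undecidable. We apply these results to measures of full Hausdorff dimension for diagonal expanding maps of the torus.
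\end{abstract}
\maketitle

\section{Introduction}
Let $\pi:(X,\sigma_X)\to(Y,\sigma_Y)$ be a factor map between subshifts, and let $F$ be a bounded Borel function on $Y$. The function $-F\circ\pi$ is a \emph{saturated compensation function} for $\pi$ if
\begin{equation}\label{comp}
\sup_{\mu\in M(X,\sigma_X)}\Big\{h_\mu(\sigma_X)+\int(\phi-F)\circ\pi\,d\mu\Big\}
=\sup_{\nu\in M(Y,\sigma_Y)}\Big\{h_\nu(\sigma_Y)+\int\phi\,d\nu\Big\}
\end{equation}
for every $\phi\in C(Y)$. In this case we say that $F$ \emph{compensates} $\pi$. Continuous compensation functions originate in the work of Boyle and Tuncel \cite{BT} and Walters \cite{W}. Shin found a factor map between shifts of finite type that no continuous $F$ compensates \cite{S1}, and later gave criteria for the existence of a continuous $F$ \cite{S2}. Yayama \cite[Theorem 3.2]{Y1} proved that a bounded Borel $F$ always exists, namely the relative entropy function of Ledrappier and Walters \cite{LW}, and used it to study Hausdorff dimension. That function is nowhere continuous even for a one-block map of the full $3$-shift onto the full $2$-shift.

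Since then, Feng \cite{F} has expressed the relative entropy through numbers of preimage words for arbitrary subshifts, and has proved uniqueness of the measure of full dimension under weak specification. Using a theorem of Cuneo \cite{C}, Yayama \cite{Y2} showed that for an irreducible shift of finite type a continuous $F$ exists exactly when the logarithms of these numbers are asymptotically additive. Antonioli \cite{An} studied the regularity of compensation functions that are not saturated. To our knowledge, Borel measurability has remained the best regularity known for saturated compensation functions in general, even between mixing shifts of finite type.

In this paper we show that for every factor map between subshifts, $F$ can be chosen bounded, nonnegative and upper semicontinuous (Theorem \ref{main}). This follows from a result on arbitrary compact systems: every bounded affine upper semicontinuous function of the invariant measure is the integral of one bounded upper semicontinuous potential (Proposition \ref{rep}).

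We then ask how much discontinuity is unavoidable, and answer the question when $X$ is an irreducible sofic shift (Theorem \ref{optimal}). There is a single upper semicontinuous $F$ that minimizes $\int\osc F\,d\nu$, among all bounded Borel functions compensating $\pi$, for all fully supported ergodic measures $\nu$ simultaneously. This $F$ is continuous almost everywhere for every ergodic Gibbs measure of a continuous potential. It is continuous outside a proper subshift whenever any compensating function is, and this is always so for a shift of finite type with a singleton clump. In Shin's example it has exactly one point of discontinuity. On the other hand, no algorithm decides whether a continuous $F$ exists (Theorem \ref{undec}).

In Section \ref{app} we apply these results to the dimension problem of \cite{Y1}. The examples in Section \ref{ex} mark the limits of Theorem \ref{optimal}. In general no single $F$ is optimal for all ergodic measures. It can also happen that every $F$ is discontinuous on a set of positive measure for the projected measure of full dimension.

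The proofs draw on several known ideas. The existence theorem combines the separation theorem of Edwards \cite{E} with a supremum of Birkhoff sums that is familiar from queueing theory \cite{Lo} and from ergodic optimization; compare the two-sided Ma\~n\'e lemma of Bousch \cite{Bo}. The permutation structure in Section \ref{sofic} is a matrix form of the transition classes of Allahbakhshi and Quas \cite{AQ} and Allahbakhshi, Hong and Jung \cite{AHJ}. We prove directly what we need of it.

\section{Background}\label{back}
Subshifts are one-sided and have finite alphabets; see \cite{LM} for terminology. After recoding $X$, we assume that $\pi$ is a one-block map. We write $B(Y)$ for the set of allowable words of $Y$ and $[u]$ for the cylinder of a word $u$. The number of allowable words of $X$ with image $u$ is $|\pi^{-1}[u]|$. A \emph{singleton clump} is a symbol of $Y$ with exactly one preimage symbol. A \emph{proper subshift} of $Y$ is a closed set $Z\neq Y$, possibly empty, with $\sigma_YZ\subseteq Z$.

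The set $M(Y,\sigma_Y)$ of invariant Borel probability measures carries the weak* topology. We abbreviate upper and lower semicontinuous to u.s.c.\ and l.s.c., and we write $h_\nu$ for entropy. For a bounded Borel function $f$, put $\widehat f(\nu)=\int f\,d\nu$. We say that $f$ \emph{represents} a function $a$ on the invariant measures if $\widehat f=a$.

For a bounded function $f$ on a compact metric space, $f^*$ is the least u.s.c.\ function above $f$ and $f_*$ is the greatest l.s.c.\ function below $f$. The \emph{oscillation} $\osc f=f^*-f_*$ vanishes exactly at the points of continuity of $f$.

For $\nu\in M(Y,\sigma_Y)$, define
\[
W(\nu)=\max\{h_\mu-h_\nu:\mu\in M(X,\sigma_X),\ \pi\mu=\nu\}.
\]
The maximum exists because entropy is u.s.c.\ on a subshift. A measure attaining it has \emph{maximal relative entropy} over $\nu$. Maximizing first over the measures above a given $\nu$, we see that \eqref{comp} is equivalent to
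\begin{equation}\label{comp2}
\sup_\nu\{h_\nu+W(\nu)-\widehat F(\nu)+\widehat\phi(\nu)\}=\sup_\nu\{h_\nu+\widehat\phi(\nu)\}.
\end{equation}

\begin{theorem}\label{feng}(Special case of \cite[Proposition 3.7]{F}; see \cite{LW,PS} for irreducible shifts of finite type.)
For every $\nu\in M(Y,\sigma_Y)$,
\[
W(\nu)=\lim_{n\to\infty}\frac1n\int\log|\pi^{-1}[y_1\cdots y_n]|\,d\nu(y).
\]
\end{theorem}

The integrands form a subadditive sequence of continuous functions. Hence $W$ is bounded, nonnegative, affine and u.s.c. By Kingman's theorem, $\frac1n\log|\pi^{-1}[y_1\cdots y_n]|\to W(\nu)$ almost everywhere if $\nu$ is ergodic. In general, $W(\nu)$ is the average of $W$ over the ergodic components of $\nu$.

We also need two facts from convexity theory.

\begin{theorem}\label{convex}(Special case of \cite{E} and \cite[\S I.1 and Theorem II.3.10]{Al}.)
Let $\tau$ be a continuous map of a compact metric space $Y$ into itself. Consider real-valued affine functions on $M(Y,\tau)$.
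\begin{enumerate}
\item If $a$ is u.s.c., there are $f_1,f_2,\ldots\in C(Y)$ with $\widehat f_k>a$ and $\inf_k\widehat f_k=a$.
\item If $a_1,a_2$ are u.s.c., $c_1,c_2$ are l.s.c.\ and $\max(a_1,a_2)<\min(c_1,c_2)$, there is $g\in C(Y)$ with $\max(a_1,a_2)<\widehat g<\min(c_1,c_2)$.
\end{enumerate}
\end{theorem}

Part (1) follows from the Hahn--Banach theorem and the Lindel\"of property. In part (2), the gap between the two sides is at least some $2\delta>0$ by compactness. Since $M(Y,\tau)$ is a Choquet simplex, Edwards' theorem gives a continuous affine function between the convex u.s.c.\ function $\max(a_1,a_2)+\delta$ and the concave l.s.c.\ function $\min(c_1,c_2)-\delta$. The functions $\widehat g$ are uniformly dense among the continuous affine functions, which gives the form stated.

\section{Existence of a semicontinuous saturated compensation function}\label{exist}
In the first two results, $\tau$ is any continuous map of a compact metric space $Y$ into itself. We write $S_nf=\sum_{i=0}^{n-1}f\circ\tau^i$, with $S_0f=0$. The following lemma turns inequalities between integrals into pointwise inequalities.

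\begin{lemma}\label{transport}
Let $p,q,g\in C(Y)$ satisfy $p\le q$ on $Y$ and $\widehat p<\widehat g<\widehat q$ on $M(Y,\tau)$. Then there is $f\in C(Y)$ with $p\le f\le q$ and $\widehat f=\widehat g$.
\end{lemma}
\begin{proof}
If $\phi\in C(Y)$ and $\widehat\phi<0$, then $S_n\phi<0$ on $Y$ for all large $n$. Otherwise a limit of empirical measures would be an invariant measure $\nu$ with $\widehat\phi(\nu)\ge0$.

Subtracting $p$ from all three functions, we may assume that $p=0$. Replacing $g$ by $S_ng/n$ for a large $n$, we may also assume that $g\geq0$. Put
\[
u=\sup_{n\ge0}S_n(g-q).
\]
All but finitely many of these sums are negative on all of $Y$, so $u$ is continuous. It satisfies $u=\max(0,\,g-q+u\circ\tau)$. Therefore
\[
f:=g+u\circ\tau-u=\min(g+u\circ\tau,\ q).
\]
Since $g,u,q\ge0$, we have $0\le f\le q$. Clearly $\widehat f=\widehat g$.
\end{proof}

\begin{proposition}\label{rep}
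Let $a:M(Y,\tau)\to[0,\infty)$ be affine and u.s.c., and let $\epsilon>0$. Then $a$ is represented by a u.s.c.\ function $F$ with $0\le F\le\max a+\epsilon$.
\end{proposition}
\begin{proof}
Take $f_k$ from Theorem \ref{convex}(1), and let $F_0$ be the constant $\max a+\epsilon$. Suppose that $F_{k-1}\in C(Y)$ is nonnegative and $\widehat F_{k-1}>a$. Theorem \ref{convex}(2) gives $g\in C(Y)$ with
\[
0\le a<\widehat g<\min(\widehat F_{k-1},\widehat f_k).
\]
By Lemma \ref{transport} there is $F_k\in C(Y)$ with $0\le F_k\le F_{k-1}$ and $\widehat F_k=\widehat g$. The decreasing limit $F=\lim_kF_k$ is u.s.c. By monotone convergence, $a\le\widehat F\le\inf_k\widehat f_k=a$.
\end{proof}

\begin{theorem}\label{main}
Let $\pi:(X,\sigma_X)\to(Y,\sigma_Y)$ be a factor map between subshifts, and let $\epsilon>0$. There is an upper semicontinuous function $F:Y\to[0,\max W+\epsilon]$ that represents $W$. The bounded lower semicontinuous function $-F\circ\pi$ is a saturated compensation function.

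For $\phi\in C(Y)$, the equilibrium states for $(\phi-F)\circ\pi$ are exactly the measures of maximal relative entropy over the equilibrium states for $\phi$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{rep} to $a=W$. For $\mu\in M(X,\sigma_X)$ and $\nu=\pi\mu$,
\[
h_\mu+\int(\phi-F)\circ\pi\,d\mu=h_\mu-W(\nu)+\widehat\phi(\nu)\le h_\nu+\widehat\phi(\nu).
\]
Equality holds exactly when $\mu$ has maximal relative entropy over $\nu$. Every $\nu$ has such a preimage, so both assertions follow.
\end{proof}

\begin{remark}
Let $\{\phi_n\}$ be a subadditive sequence of continuous functions on a compact system. If $\nu\mapsto\lim_n\widehat\phi_n(\nu)/n$ is bounded, then Proposition \ref{rep}, after adding a constant, represents it by one bounded u.s.c.\ function. At the level of integrals, this is a subadditive counterpart of Cuneo's theorem \cite{C}.

The natural u.s.c.\ candidate $\inf_n\phi_n/n$ (cf.\ \cite{BCMV,SS}) does not have the right integrals in general. Map the full $3$-shift onto the full $2$-shift by $1\mapsto1$ and $2,3\mapsto2$. Let $\phi_n(y)=\log|\pi^{-1}[y_1\cdots y_n]|$, and let $\nu$ be the uniform Bernoulli measure. The infimum is at most $W(\nu)=\frac12\log2$ almost everywhere and vanishes on $[1]$. Its integral is thus at most $W(\nu)/2$.
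\end{remark}

Next we show that the oscillation of compensating functions is governed by the affine l.s.c.\ functions below $W$. Part (2) assumes only \eqref{comp}, and not that $F'$ represents $W$.

\begin{theorem}\label{osc}
Let $\pi:(X,\sigma_X)\to(Y,\sigma_Y)$ be a factor map between subshifts.
\begin{enumerate}
\item Let $b\le W$ be bounded, affine and l.s.c. Let $D\ge0$ be any bounded u.s.c.\ function representing $W-b$; one exists by Proposition \ref{rep}. Then $W$ is represented by a bounded u.s.c.\ function $F$ with $\osc F\le D$ on $Y$.
\item Let $F'$ be a bounded Borel function that compensates $\pi$. Then the affine l.s.c.\ function $b'(\nu)=\int F'_*\,d\nu$ satisfies $b'\le W$, and for every $\nu\in M(Y,\sigma_Y)$,
\[
\int\osc F'\,d\nu\ \ge\ W(\nu)-b'(\nu)\ \ge\ W(\nu)-W_*(\nu).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Choose continuous functions $D_1>D_2>\cdots$ converging pointwise to $D$. Then $W<b+\widehat D_k$ for all $k$. We construct $F_k\in C(Y)$ with
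\begin{equation}\label{ind}
W<\widehat F_k<b+\widehat D_k.
\end{equation}
Theorem \ref{convex}(2) gives $F_1$. Given $F_k$, put $p=F_k-D_k+D_{k+1}$, so that $p<F_k$. By \eqref{ind}, we have $\widehat p<b+\widehat D_{k+1}$, and hence
\[
\max(W,\widehat p\,)<\min(\widehat F_k,\ b+\widehat D_{k+1}).
\]
Choose $g\in C(Y)$ with $\widehat g$ strictly between the two sides. Lemma \ref{transport} gives $F_{k+1}\in C(Y)$ with $p\le F_{k+1}\le F_k$ and $\widehat F_{k+1}=\widehat g$. Thus \eqref{ind} holds for $k+1$.

The sequence $F_k$ decreases and the sequence $F_k-D_k$ increases. So $F=\lim_kF_k$ is bounded and u.s.c., and $F-D$ is l.s.c. It follows that $F^*=F$ and $F_*\ge F-D$, whence $\osc F\le D$. Letting $k\to\infty$ in \eqref{ind} gives $W\le\widehat F\le b+\widehat D=W$.

(2) Every real-valued affine u.s.c.\ function $a$ satisfies
\begin{equation}\label{dual}
a(\nu)=\inf_{\phi\in C(Y)}\big\{\sup(a+\widehat\phi\,)-\widehat\phi(\nu)\big\}.
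\end{equation}
Indeed, each term on the right is at least $a(\nu)$. The reverse inequality follows on taking $\phi=-f_k$ from Theorem \ref{convex}(1).

Write $h$ for the entropy function. By \eqref{comp2},
\[
h_\nu+W(\nu)-\int F'\,d\nu\le\sup(h+\widehat\phi\,)-\widehat\phi(\nu)
\]
for all $\phi$. Applying \eqref{dual} to $h$ gives $\int F'\,d\nu\ge W(\nu)$. Next, $a=h+W-b'$ is affine and u.s.c. Since $F'_*\le F'$, \eqref{comp2} gives $\sup(a+\widehat\phi\,)\ge\sup(h+\widehat\phi\,)$ for all $\phi$. By \eqref{dual}, $a\ge h$, that is, $b'\le W$. As $b'$ is l.s.c., also $b'\le W_*$. The assertion now follows from $\osc F'\ge F'-F'_*$.
\end{proof}

As a special case we recover a criterion that also follows from \cite[Theorem 3.4]{W} and the known representation of continuous affine functions (see \cite{Je}).

\begin{corollary}\label{cont}
A continuous function compensating $\pi$ exists if and only if $W$ is continuous.
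\end{corollary}
\begin{proof}
If $W$ is continuous, use Theorem \ref{osc}(1) with $b=W$ and $D=0$. Conversely, Theorem \ref{osc}(2) for a continuous $F'$ gives $W=W_*$.
\end{proof}

\section{Optimal continuity for irreducible sofic shifts}\label{sofic}
When $X$ is an irreducible sofic shift, one function attains the lower bound of Theorem \ref{osc}(2) for all measures that give no mass to a certain proper subshift.

\begin{theorem}\label{optimal}
Let $X$ be an irreducible sofic shift and $\pi:(X,\sigma_X)\to(Y,\sigma_Y)$ a factor map. There are a proper subshift $Z$ of $Y$ and a bounded u.s.c.\ function $F$ representing $W$, and hence compensating $\pi$, with the following properties.
\begin{enumerate}
\item Let $\nu\in M(Y,\sigma_Y)$ satisfy $\nu(Z)=0$, as every fully supported ergodic measure does. For every bounded Borel function $F'$ that compensates $\pi$,
\[
\int\osc F\,d\nu=W(\nu)-W_*(\nu)\le\int\osc F'\,d\nu.
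\]
In particular, $F$ is continuous at $\nu$-almost every point if and only if $W$ is continuous at $\nu$.
\item Let $\nu$ be ergodic and fully supported, and suppose that for some $c>0$,
\begin{equation}\label{super}
\nu[uv]\ge c\,\nu[u]\,\nu[v]\quad\text{whenever }uv\in B(Y).
\end{equation}
Then $F$ is continuous at $\nu$-almost every point.
\item If some bounded Borel function compensating $\pi$ is continuous at every point outside some proper subshift, then $F$ is continuous at every point outside $Z$.
\item If $X$ is a one-step shift of finite type and $\pi$ has a singleton clump $a$, then $Z$ can be taken to be the set of points in which $a$ does not occur, and $F$ is continuous at every point outside $Z$.
\end{enumerate}
\end{theorem}

Condition \eqref{super} is immediate from the Gibbs inequalities for a continuous function, or for an almost additive potential.

The proof constructs an affine l.s.c.\ function $b\le W$ that equals $W_*$ on the measures with $\nu(Z)=0$. We begin by describing the preimages of words by matrices.

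Present $X$ by a strongly connected right-resolving labeled graph with vertex set $V$, and apply $\pi$ to the labels. For a word $u$, let $A_u$ be the $V\times V$ matrix that counts the paths labeled $u$; for the empty word it is the identity. Then $A_{uv}=A_uA_v$, and $u\in B(Y)$ if and only if $A_u\ne0$. If $\|\cdot\|$ denotes the sum of the entries, then
\[
|\pi^{-1}[u]|\le\|A_u\|\le|V|\,|\pi^{-1}[u]|.
\]
We may therefore use $\|A_u\|$ in Theorem \ref{feng}.

The \emph{Boolean rank} of a nonnegative matrix is the least number of rectangles $I\times J$ whose union is its support. The Boolean rank of a product is at most that of each factor. Let $d$ be the least Boolean rank of $A_u$ over nonempty $u\in B(Y)$, and fix a nonempty word $w$ attaining it. Let $Z$ be the set of points of $Y$ in which $w$ does not occur. For ergodic $\nu$, we have $\nu(Z)=0$ if $\nu[w]>0$, and $\nu(Z)=1$ otherwise.

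Write the support of $A_w$ as $\bigcup_{i=1}^dL_i\times R_i$. Let $L$ be the $V\times d$ matrix whose columns are the indicators of the sets $L_i$. Let $R$ be the $d\times V$ matrix whose rows are the indicators of the sets $R_i$. There is $\kappa\ge0$ with $e^{-\kappa}LR\le A_w\le e^\kappa LR$ entrywise. Put $Q_v=RA_vL$. Then
\begin{gather}
e^{-2\kappa}LQ_vR\le A_{wvw}\le e^{2\kappa}LQ_vR,\label{AQ}\\
e^{-\kappa}Q_vQ_{v'}\le Q_{vwv'}\le e^\kappa Q_vQ_{v'}.\label{QQ}
\end{gather}
Call a word $v$, possibly empty, a \emph{bridge} if $wvw\in B(Y)$. By \eqref{AQ}, this is equivalent to $Q_v\ne0$.

\begin{lemma}\label{perm}
For each bridge $v$, the support of $Q_v$ is $\{(i,g_v(i)):1\le i\le d\}$ for a permutation $g_v$. If $v$ and $v'$ are bridges, then so is $vwv'$, and $g_{vwv'}=g_{v'}\circ g_v$. The permutations $g_v$ form a group $\Gamma$ that is transitive on $\{1,\dots,d\}$.
\end{lemma}
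\begin{proof}
Let $\mathcal R$ be the set of supports of the matrices $Q_v$, where $v$ is a bridge. We regard them as relations and multiply them as Boolean matrices. By \eqref{AQ} and the minimality of $d$, each member of $\mathcal R$ has Boolean rank $d$. It therefore cannot be covered by $d-1$ lines (rows or columns), so by K\"onig's theorem it contains a permutation. Products of members are thus nonempty. By \eqref{QQ}, $vwv'$ is a bridge whenever $v$ and $v'$ are, and $\mathcal R$ is a semigroup. Every pair $(i,j)$ lies in some member of $\mathcal R$, because there is a path from $R_i$ to $L_j$.

Some members of $\mathcal R$ contain the identity, for instance all $d!$-th powers. A product of such members contains each factor, so there is a largest one, $E$, and $EE=E$. If $(i,j),(j,i)\in E$ with $i\ne j$, then rows $i$ and $j$ of $E$ coincide, and $E$ has Boolean rank less than $d$. Hence $E$ is a partial order.

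Let $P\in\mathcal R$, let $g\subseteq P$ be a permutation, and put $k=2\,d!$. The relation $PEP^{k-1}\in\mathcal R$ contains the identity, so it is contained in $E$. Since $g^{-1}\subseteq P^{k-1}$, we obtain
\[
PE\subseteq Eg.
\]
If $(i,j)\in P$, then row $j$ of $E$ is contained in row $i$ of $PE$. It therefore has at most as many elements as row $i$ of $E$. As $(i,j)$ can be any pair, all rows of $E$ have the same size. The row of a maximal element of the order has size one, so $E$ is the identity. The inclusion above now gives $P=g$. Finally, a semigroup of permutations of a finite set is a group.
\end{proof}

For a bridge $v$, let $\beta_i(v)\geq0$ be the logarithm of the nonzero entry in row $i$ of the integer matrix $Q_v$. Put
\[
\beta^+(v)=\max_i\beta_i(v),\qquad \bar\beta(v)=\frac1d\sum_{i=1}^d\beta_i(v).
\]
Below, $O(1)$ denotes a quantity bounded independently of the words that vary. We have $\beta^+(v)=O(|v|+1)$. By \eqref{AQ} and \eqref{QQ},
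\begin{gather}
\log\|A_{wvw}\|=\beta^+(v)+O(1),\label{norm}\\
|\beta_i(vwv')-\beta_i(v)-\beta_{g_v(i)}(v')|\le\kappa,\label{add}\\
|\bar\beta(vwv')-\bar\beta(v)-\bar\beta(v')|\le\kappa.\label{addbar}
\end{gather}
For $u\in B(Y)$, let $\psi(u)$ be the maximum of $\bar\beta(v)$ over the subwords of $u$ of the form $wvw$. Set $\psi(u)=0$ if there is no such subword. Define
\[
b(\nu)=\lim_{n\to\infty}\frac1n\int\psi(y_1\cdots y_n)\,d\nu(y).
\]

\begin{lemma}\label{b}
The limit exists, and $b$ is bounded, affine and l.s.c., with $b\le W$. The value $b(\nu)$ is the average of $b$ over the ergodic components of $\nu$.

If $\nu$ is ergodic and $\nu[w]>0$, then for almost every $y\in[w]$ there are infinitely many $n$ with $y_1\cdots y_n=wv_nw$ for a bridge $v_n$. Along these $n$,
\begin{equation}\label{limits}
\bar\beta(v_n)/n\to b(\nu),\qquad\beta^+(v_n)/n\to W(\nu).
\end{equation}
\end{lemma}
\begin{proof}
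We claim that $\psi(uu')\ge\psi(u)+\psi(u')-2\kappa$ for $uu'\in B(Y)$. This is clear if $\psi(u)$ or $\psi(u')$ is zero. Otherwise let $wvw$ and $wv'w$ be maximizing subwords of $u$ and $u'$. Then $uu'$ contains $wvwswv'w$ for some bridge $s$. The claim follows from \eqref{addbar} and $\bar\beta(s)\ge0$.

Thus $\psi(y_1\cdots y_n)-2\kappa$ is a superadditive sequence of continuous functions of size $O(n)$. So the limit exists and is bounded and affine. It equals $\sup_n\frac1n\int(\psi(y_1\cdots y_n)-2\kappa)\,d\nu$, which is l.s.c. Kingman's theorem gives the statement about ergodic components. It also gives $\psi(y_1\cdots y_n)/n\to b(\nu)$ almost everywhere for ergodic $\nu$.

Next we show that $\psi(wvw)=\bar\beta(v)+O(1)$. Clearly $\psi(wvw)\ge\bar\beta(v)$. Fix a bridge $s$ and consider the bridge $t=swvws$. If $wv'w$ is a subword of $wvw$, then $t=t_0wv'wt_1$. Here $t_0$ and $t_1$ are bridges, since $wtw\in B(Y)$. By \eqref{addbar},
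\[
\bar\beta(v')\le\bar\beta(t)+2\kappa\le\bar\beta(v)+2\bar\beta(s)+4\kappa,
\]
as required. Now \eqref{limits} follows from recurrence, Kingman's theorem and \eqref{norm}.

By \eqref{limits}, $b(\nu)\le W(\nu)$ for ergodic $\nu$ with $\nu[w]>0$. If $\nu[w]=0$, then $b(\nu)=0\le W(\nu)$. The ergodic decomposition gives $b\le W$.
\end{proof}

Let $t$ be a bridge with $g_t=\id$. Then $(wt)^\infty\in Y$, and we denote by $\nu_t$ the invariant measure on its orbit. Applying \eqref{add} and \eqref{limits} to the prefixes $(wt)^kw$, we obtain
\begin{equation}\label{per}
\big|\,|wt|\,W(\nu_t)-\beta^+(t)\big|\le\kappa,\qquad
\big|\,|wt|\,b(\nu_t)-\bar\beta(t)\big|\le\kappa.
\end{equation}

Let $r=|\Gamma|$, and fix a set $\mathcal S$ of $r$ bridges whose permutations exhaust $\Gamma$. The next lemma uses them to lower $\beta^+$ to the level of $\bar\beta$.

\begin{lemma}\label{balance}
For each $g\in\Gamma$ there are $s_1,\dots,s_r\in\mathcal S$ with the following property. Let $v_1,\dots,v_r$ be bridges with $g_{v_k}=g$ and $|\beta_i(v_k)-\beta_i(v_1)|\le\eta$ for all $i$ and $k$. Define the bridge $t$ by
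\[
wt=(wv_1w)s_1(wv_2w)s_2\cdots(wv_rw)s_r.
\]
Then $g_t=\id$ and $\beta^+(t)\le r\bar\beta(v_1)+r\eta+O(1)$.
\end{lemma}
\begin{proof}
Enumerate $\Gamma$ as $\gamma_1=\id,\gamma_2,\dots,\gamma_r$, and put $\gamma_{r+1}=\id$. Choose $s_k$ with $g_{s_k}\circ g\circ\gamma_k=\gamma_{k+1}$. Then $g_t=\id$, and by \eqref{add},
\[
\beta_i(t)=\sum_{k=1}^r\beta_{\gamma_k(i)}(v_k)+O(1)\le\sum_{\gamma\in\Gamma}\beta_{\gamma(i)}(v_1)+r\eta+O(1).
\]
By transitivity, $\gamma(i)$ takes each value $r/d$ times. So the last sum equals $r\bar\beta(v_1)$.
\end{proof}

\begin{lemma}\label{envelope}
If $\nu\in M(Y,\sigma_Y)$ and $\nu(Z)=0$, then $b(\nu)=W_*(\nu)$.
\end{lemma}
\begin{proof}
Since $b$ is l.s.c.\ and $b\le W$, we have $b\le W_*$. For the converse, first let $\nu$ be ergodic. Take a $\nu$-generic point $y\in[w]$ satisfying \eqref{limits}. Let $t_n$ be the bridge of Lemma \ref{balance} formed from $r$ copies of $v_n$, with $\eta=0$. The word $wt_n$ consists of $r$ copies of $y_1\cdots y_n$ and $O(1)$ further symbols. Hence $\nu_{t_n}\to\nu$. By \eqref{per},
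\[
W(\nu_{t_n})\le\frac{r\bar\beta(v_n)+O(1)}{rn+O(1)}\longrightarrow b(\nu).
\]
Thus $W_*(\nu)\le b(\nu)$.

In general, almost every ergodic component of $\nu$ gives no mass to $Z$. The l.s.c.\ function $W_*$ is convex, since its epigraph is the closure of that of $W$. By Jensen's inequality, $W_*(\nu)$ is at most the average of $W_*$ over the components, and this average is $b(\nu)$.
\end{proof}

\begin{lemma}\label{gibbs}
If $\nu$ is ergodic, fully supported and satisfies \eqref{super}, then $b(\nu)=W(\nu)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. By ergodicity, there are infinitely many $n$ for which the cylinders $[wvw]$ of length $n$ have total measure at least $\nu[w]^2/2$. Recall that $\bar\beta(v)\le\psi(wvw)$ and that $\psi(y_1\cdots y_n)/n\to b(\nu)$ in measure. So for large such $n$, those cylinders with $\bar\beta(v)\le n(b(\nu)+\delta)$ have total measure at least $\nu[w]^2/4$.

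Sort these bridges $v$ according to $g_v$ and the integers $\lfloor\beta_i(v)/(\delta n)\rfloor$, $1\le i\le d$. The number of classes is bounded independently of $n$. Hence some class $\mathcal U$ satisfies $\sum_{v\in\mathcal U}\nu[wvw]\ge c_1$, where $c_1>0$ does not depend on $n$.

Apply Lemma \ref{balance} with $\eta=\delta n$ to every $(v_1,\dots,v_r)\in\mathcal U^r$. The words $s_k$ are the same for all these tuples. So the resulting words $wtw$ are distinct and have a common length $n'=rn+O(1)$. By \eqref{super}, their cylinders have total measure at least
\[
c^{2r}c_1^r\,\nu[w]\min_{s\in\mathcal S}\nu[s]^r,
\]
which is positive and independent of $n$. By \eqref{norm}, each of them satisfies
\[
\log\|A_{wtw}\|\le rn(b(\nu)+2\delta)+O(1).
\]
But $\frac1{n'}\log\|A_{y_1\cdots y_{n'}}\|\to W(\nu)$ in measure. Therefore $W(\nu)\le b(\nu)+2\delta$, and $\delta$ was arbitrary.
\end{proof}

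\begin{lemma}\label{off}
Suppose that a bounded Borel function $F'$ compensates $\pi$ and is continuous at every point outside a proper subshift $Z'$. Then
\begin{equation}\label{equal}
b(\nu)=W(\nu)\quad\text{for every ergodic $\nu$ with $\nu[w]>0$.}
\end{equation}
\end{lemma}
\begin{proof}
Some allowable word of $Y$ does not occur in $Z'$. By irreducibility, it is contained in a bridge $s_0$. Given $\nu$, take $v_n$ as in \eqref{limits}. Choose $s\in\mathcal S$ so that $t=v_nws_0ws$ has $g_t=\id$. The orbit of $(wt)^\infty$ misses $Z\cup Z'$. By Theorem \ref{osc}(2) and Lemma \ref{envelope},
\[
0=\int\osc F'\,d\nu_t\ge W(\nu_t)-b(\nu_t).
\]
By \eqref{per}, $\beta^+(t)\le\bar\beta(t)+2\kappa$. By \eqref{add}, it follows that $\beta^+(v_n)\le\bar\beta(v_n)+O(1)$. Now \eqref{limits} gives $W(\nu)\le b(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We choose a bounded u.s.c.\ function $D\ge0$ representing $W-b$. If \eqref{equal} fails, take any $D$ given by Proposition \ref{rep}. If \eqref{equal} holds, apply Proposition \ref{rep} to the restriction of $W-b$ to $M(Z,\sigma_Y)$, and extend the resulting function by zero; take $D=0$ if $Z$ is empty. The extension is u.s.c.\ because $Z$ is closed. It has the correct integral for every ergodic measure, and hence for every invariant measure.

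Let $F$ be given by Theorem \ref{osc}(1), so that $\osc F\le D$. If $\nu(Z)=0$, then by Lemma \ref{envelope},
\[
\int\osc F\,d\nu\le W(\nu)-b(\nu)=W(\nu)-W_*(\nu).
\]
Theorem \ref{osc}(2), applied to $F$ and to $F'$, completes the proof of (1). Part (2) follows from Lemma \ref{gibbs}. Under the hypothesis of (3), Lemma \ref{off} gives \eqref{equal}, so $\osc F\le D=0$ outside $Z$.

For (4), present $X$ by the graph whose vertices are its symbols, with the edge $x\to x'$ labeled $x'$. Then $A_a$ has one nonzero column. So $d=1$, and we may take $w=a$. Since $\beta^+=\bar\beta$, \eqref{limits} gives \eqref{equal}, and again $D=0$ outside $Z$.
\end{proof}

We end this section by showing that, even in the setting of (4), one cannot decide whether the discontinuities on $Z$ are removable. We use the following construction.

Let $H$ be a finite directed graph with edges labeled by an alphabet $\mathcal A$, such that every word over $\mathcal A$ labels a path. Let $X(H)$ be the one-step shift of finite type whose symbols are the edges of $H$ and one further symbol $*$. Two edges may be adjacent if they are consecutive in $H$, and $*$ may precede and follow every symbol. Let $\pi$ send each edge to its label and $*$ to $*$. Then $X(H)$ is mixing, $\pi$ maps it onto the full shift over $\mathcal A\cup\{*\}$, and $*$ is a singleton clump. Let $N(u)$ be the number of paths of $H$ labeled $u$, with $N(u)=1$ for the empty word. For words $u_j$ over $\mathcal A$,
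\begin{equation}\label{product}
|\pi^{-1}[u_0*u_1*\cdots*u_k]|=N(u_0)N(u_1)\cdots N(u_k).
\end{equation}

\begin{theorem}\label{undec}
No algorithm decides whether a given one-block factor map from a mixing shift of finite type onto a full shift, with a singleton clump, has a continuous saturated compensation function.
\end{theorem}
\begin{proof}
For square matrices $M_1,\dots,M_k$ of the same size, write $M_u=M_{u_1}\cdots M_{u_n}$. Their joint spectral radius is $\varrho=\lim_n\max_{|u|=n}\|M_u\|^{1/n}$. Blondel and Tsitsiklis \cite{BlT} proved that it is undecidable whether $\varrho\le1$ for matrices with nonnegative rational entries (see also \cite[Chapter 2]{Ju}). After clearing denominators, it is undecidable whether $\varrho\le c$ for nonnegative integer matrices and an integer $c\ge1$.

Given such data, put $\mathcal A=\{0,1,\dots,k\}$ and $M_0=0$. Let $H$ be the disjoint union of two graphs. In the first, the edges labeled $j$ have adjacency matrix $M_j$. The second is one vertex with $c$ loops of each label. Then $N(u)=c^{|u|}+\|M_u\|$ for nonempty $u$. By Corollary \ref{cont}, it suffices to show that for $X(H)$, the function $W$ is continuous if and only if $\varrho\le c$.

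Suppose that $\varrho\le c$. Then $e(u)=\log N(u)-|u|\log c$ is nonnegative and is $o(|u|)$ uniformly as $|u|\to\infty$. We claim that
\[
W(\nu)=(1-\nu[*])\log c+\sum_u e(u)\,\nu[*u*],
\]
where $u$ runs over the words over $\mathcal A$. If $\nu[*]=0$, both sides equal $\log c$. If $\nu$ is ergodic and $\nu[*]>0$, apply \eqref{product} to the prefixes ending in $*$ of a typical point. The formula then follows from Birkhoff's theorem for the function equal to $e(u)$ on $[*u*]$ and to zero elsewhere. This function is integrable because $\sum_u|u|\,\nu[*u*]\le1$. The ergodic decomposition proves the claim. So $W$ is a sum of nonnegative continuous functions. It is therefore l.s.c., and hence continuous.

Suppose that $\varrho>c$. By the theorem of Berger and Wang \cite{BW}, $\varrho$ is the supremum of $\rho(M_u)^{1/|u|}$, where $\rho$ is the spectral radius. So $\rho(M_u)>c^{|u|}$ for some $u$, and the periodic measure of $u^\infty$ has $W>\log c$. This measure is the limit of the periodic measures of $(u^n0)^\infty$, each of which has $W=\log c$. Thus $W$ is not continuous.
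\end{proof}

\section{Applications to dimensions of nonconformal expanding maps}\label{app}
Let $l>m\ge2$ be integers, and let $T(x,y)=(lx,my)\bmod1$ on the torus. Let $X$ be a subshift on the digits $\{0,\dots,l-1\}\times\{0,\dots,m-1\}$. Put $\pi(i,j)=j$ and $Y=\pi(X)$. The coding map
\[
\chi\big((i_k,j_k)_{k\ge1}\big)=\Big(\sum_ki_kl^{-k},\ \sum_kj_km^{-k}\Big)
\]
sends $X$ onto a compact $T$-invariant set $K$. Put $\theta=\log m/\log l$. Kenyon and Peres \cite{KP} proved that for ergodic $\mu\in M(X,\sigma_X)$,
\[
\dim_H\chi\mu=\frac{\theta h_\mu+(1-\theta)h_{\pi\mu}}{\log m},
\]
and that $\dim_HK$ is the maximum of the right side over $M(X,\sigma_X)$.

When $X$ has weak specification, Feng \cite[Theorems 5.5 and 7.3]{F} proved that the maximizing measure $\mu_\theta$ is unique and ergodic. He also showed that $\nu_\theta=\pi\mu_\theta$ gives a word $u$ of length $n$ a mass comparable to $e^{-nP}|\pi^{-1}[u]|^\theta$, for a constant $P$. In particular, $\nu_\theta$ is fully supported.

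The two variational formulas below are due to Yayama \cite{Y1} for a Borel potential. What is new here is the regularity of the potential.

\begin{theorem}\label{dim}
Let $F$ be given by Theorem \ref{main} or Theorem \ref{optimal}. Then
\begin{align*}
\dim_HK&=\frac1{\log m}\max_{\nu\in M(Y,\sigma_Y)}\Big\{h_\nu+\theta\int F\,d\nu\Big\}\\
&=\frac1{\log m}\max_{\mu\in M(X,\sigma_X)}\Big\{h_\mu-(1-\theta)\int F\circ\pi\,d\mu\Big\}.
\end{align*}
An ergodic $\mu$ satisfies $\dim_H\chi\mu=\dim_HK$ if and only if it is an equilibrium state for the bounded l.s.c.\ potential $-(1-\theta)F\circ\pi$. In the setting of Theorem \ref{optimal}(4), this potential is continuous at $\mu_\theta$-almost every point.
\end{theorem}
\begin{proof}
Write $\nu=\pi\mu$ and $\Delta(\mu)=W(\nu)-h_\mu+h_\nu$. Then $\Delta\ge0$, and $\Delta$ vanishes at some measure above each $\nu$. Since $\widehat F=W$,
\begin{align*}
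\theta h_\mu+(1-\theta)h_\nu&=h_\nu+\theta\widehat F(\nu)-\theta\Delta(\mu),\\
h_\mu-(1-\theta)\widehat F(\nu)&=h_\nu+\theta\widehat F(\nu)-\Delta(\mu).
\end{align*}
Both functionals therefore have maximum $\max_\nu\{h_\nu+\theta\widehat F(\nu)\}$, and they have the same maximizers. The last statement holds because $\nu_\theta$ is ergodic and fully supported, so that $\nu_\theta(Z)=0$.
\end{proof}

\section{Examples}\label{ex}

\begin{example}(One point of discontinuity.)
Shin's factor map \cite{S1}, reproduced in \cite[Example 5.1]{Y1}, sends an irreducible one-step shift of finite type on five symbols onto a subshift on $\{1,2\}$. The symbol $1$ is a singleton clump. Theorem \ref{optimal}(4) gives a bounded u.s.c.\ compensating function that is continuous outside $Z=\{2^\infty\}$. No continuous function compensates this map, so $2^\infty$ is its one point of discontinuity.
\end{example}

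\begin{example}(No function is optimal for all ergodic measures.)
Let $H$ have two vertices and only loops. The loops at the first vertex are labeled $1,1,2$, and those at the second are labeled $1,2,2$. For $X(H)$, \eqref{product} gives $W(\nu)\ge\nu[j]\log2$ for $j=1,2$, with equality at the fixed point $j^\infty$. By Theorem \ref{osc}(1) with $b(\nu)=\nu[j]\log2$, for each $j$ there is a compensating function that is continuous at $j^\infty$.

However, $\nu=\frac12(\delta_{1^\infty}+\delta_{2^\infty})$ has $W(\nu)=\log2$. It is the limit of the periodic measures of $(1^n2^n)^\infty$, at which $W=\frac12\log2$. By Theorem \ref{osc}(2), every compensating function $F'$ satisfies
\[
\osc F'(1^\infty)+\osc F'(2^\infty)\ge\log2.
\]
So the exceptional set $Z$ cannot be omitted from Theorem \ref{optimal}(1).
\end{example}

\begin{example}(Discontinuity at the measure of full dimension.)
Let $X$ be the edge shift of the labeled graph with
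\[
A_1=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and let $\pi$ be the labeling. Then $X$ is a mixing shift of finite type and $Y$ is the full $2$-shift. Here $d=2$, and we take $w=1$ with $L$ and $R$ the identity. Then $\bar\beta(v)=\frac12\log|\det A_v|$. Hence $b(\nu_\theta)=\frac12\nu_\theta[1]\log2$, and
\[
h_{\nu_\theta}+\theta b(\nu_\theta)\le\log(1+2^{\theta/2}).
\]
Each $A_u$ has one nonzero entry in each row and column, so raising the entries to the power $\theta$ respects products. The subadditive variational principle \cite{CFH} now gives
\begin{align*}
h_{\nu_\theta}+\theta W(\nu_\theta)&=\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}\|A_u\|^\theta\\
&\ge\log\rho\begin{pmatrix}2^\theta&1\\1&1\end{pmatrix}\ge\log\frac{2^\theta+3}2>\log(1+2^{\theta/2}).
\end{align*}
Therefore $W(\nu_\theta)>b(\nu_\theta)=W_*(\nu_\theta)$. Every compensating function is thus discontinuous on a set of positive $\nu_\theta$-measure. In particular, none is continuous at all points outside a proper subshift, and \eqref{super} cannot be dropped from Theorem \ref{optimal}(2).
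\end{example}

\begin{example}(General subshifts.)
Suppose that $\sigma_Y$ is onto. By the symbolic extension entropy theorem of Boyle and Downarowicz \cite{BD}, every nonnegative real-valued affine u.s.c.\ function on $M(Y,\sigma_Y)$ is the function $W$ of some subshift extension. To see this, apply their theorem to the two-sided version of $Y$ and recode the extension to a one-block map. Together with Theorem \ref{main}, this shows that the possible functions $W$ are exactly the functions $\widehat F$ with $F$ bounded, nonnegative and u.s.c.

In particular, take $W(\nu)=h_\nu$ on the full $2$-shift. Then $W_*=0$, because periodic measures are dense. By Theorem \ref{osc}(2), no compensating function is continuous almost everywhere for the uniform Bernoulli measure. So Theorem \ref{optimal}(2) does not extend to arbitrary subshifts $X$.
\end{example}

\section{Problems}
Two questions about Section \ref{sofic} remain open here. Our construction gives no modulus of continuity. In Theorem \ref{optimal}(4), can $F$ be chosen locally H\"older continuous outside $Z$? Also, Theorem \ref{undec} concerns continuity everywhere. Is it decidable whether some compensating function is continuous outside a proper subshift, that is, whether \eqref{equal} holds?

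\end{document}
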